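# Optimal Metric Distortion of Small-Group Deliberation Protocols

Claude

*Autonomous unpublished manuscript*

## Abstract

Goel, Goyal and Munagala (STOC 2025) showed that deliberation in small random groups beats the metric distortion barriers of ordinary voting. We ask what the best possible protocol achieves when the organizer may decide who meets whom, and we answer the question in both of their models.

In the *averaging model*, with groups of at most $k$ voters and $m$ alternatives, the optimal distortion is $1+\frac{2(m-1)}{mk}+O(k^{-2})$ for deterministic rules and $1+\frac{m-1}{mk}+O(k^{-2})$ for randomized rules, uniformly in $m$. For $m=2$ we find both values exactly.

In the *random choice model*, large groups are unnecessary. Conversations between two voters achieve distortion $1+\varepsilon$ with probability $1-\delta$, and $\Theta(m\varepsilon^{-2}\log(1/\delta))$ such conversations are necessary and sufficient.

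Finally, we characterize the scale-free models of two-person deliberation in which pairs achieve distortion arbitrarily close to $1$. They are exactly the models in which a voter's chance of prevailing is strictly increasing in her relative strength of preference.

## 1 Introduction

A ballot records which option a voter prefers, but not how much she cares. Discussion can recover some of this information, because people with more at stake are more likely to carry their group. Groups must be small for discussion to work, so a deliberation platform has to assemble one decision from many small conversations.

The platform controls who takes part in each conversation. It can match people who disagree, and it can invite a participant back. Our goal is to find how good the final decision can be when this freedom is used optimally.

### 1.1 Metric Distortion and Deliberation

In the metric distortion framework [ABE+18], voters and alternatives lie in an unknown metric space. A rule is judged by the worst-case ratio between the total distance to its winner and the total distance to the best alternative. With individual rankings alone, the optimal deterministic distortion is $3$ [ABE+18, GHS20]. The optimal randomized distortion lies between $2.1126$ [CR22] and $2.1248$ [CFH+26].

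Goel, Goyal and Munagala [GGM25] added deliberation to this framework. In their *averaging model*, a group chooses whichever of two alternatives is closer to its members in total. In their *random choice model*, each side wins with probability proportional to the total strength of its members' preferences.

They draw groups of size $k$ independently at random and aggregate the outcomes with the Copeland rule. This gives distortion $1+O(1/k)$ in the first model and $1+O(\sqrt{\log k/k})$ in the second. Their lower bounds use two alternatives and concern rules that see only the distribution of outcomes of random groups. They leave open the gaps between these bounds, and the best way to form groups other than by uniform sampling. These problems lead to the following question.

**Question 1.** What is the smallest distortion that *any* protocol can achieve with groups of at most $k$ voters?

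A simple instance suggests that the answer depends on the model.

**Example 1.** One bloc of voters prefers $b$ to $a$ with strength $1$. Everyone else prefers $a$ with strength $y\in(0,\frac1{k-1})$. Under averaging, a group chooses $b$ exactly when it contains a member of the first bloc. No protocol learns anything further about $y$, although $y$ may decide which alternative is better. Under random choice, a mixed pair chooses $a$ with probability $y/(1+y)$, which determines $y$.

Two difficulties remain. In the averaging model, small errors on different pairs of alternatives can compound. In the random choice model, a real electorate has many strengths of preference, and the organizer is not told who has which.

### 1.2 Deliberation Protocols with Small Groups

A *protocol* repeatedly convenes a group of at most $k$ voters, hands it two alternatives, and records the one it chooses. The protocol may use earlier outcomes when it forms later groups. Voters never report numbers. Our findings can be summarized as follows.

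> When groups average, size is the binding constraint, and we determine the leading term of the optimal distortion for every number of alternatives. When the outcome responds strictly to the relative strength of preferences, groups of two already achieve distortion arbitrarily close to $1$.

### 1.3 Our Results

Let $\mathrm{Det}(k,m)$ and $\mathrm{Rand}(k,m)$ be the optimal deterministic and randomized distortion in the averaging model. Throughout the paper, $\sigma=1-1/m$.

| | Lower bound | Upper bound |
|---|---|---|
| $\mathrm{Det}(k,m)$, $k\ge3$ | $1+\frac{2\sigma}{k+2}$ | $1+\frac{2\sigma}{k-2}$ |
| $\mathrm{Rand}(k,m)$, $k\ge3$ | $1+\frac{\sigma}{k+1}$ | $1+\frac{\sigma}{k-2}$ |
| $\mathrm{Det}(k,2)$, $k\ge2$ | $\frac{k}{k-1}$ | equal to the lower bound |
| $\mathrm{Rand}(k,2)$, $k\ge 2$ | $1+\frac{2}{(\sqrt k+\sqrt{k-1})^2-2}$ | equal to the lower bound |

*Table 1: The averaging model (Theorems 3.1 and 3.6). The lower bounds hold for all protocols.*

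| | Random groups [GGM25] | This paper |
|---|---|---|
| Distortion with pairs | between $1.41$ and $3.35$ | $1+\varepsilon$ |
| Group size used for distortion $1+\varepsilon$ | $\tilde O(\varepsilon^{-2})$ | $2$ |
| Deliberations for accuracy $\varepsilon$, with pairs | $O(m^2\varepsilon^{-2}\log(m/\delta))$ | $\Theta(m\varepsilon^{-2}\log(1/\delta))$ |

*Table 2: The random choice model (Theorem 4.1). Here $\delta$ is the failure probability.*

- **Averaging.** The bounds in Table 1 agree up to $O(k^{-2})$, uniformly in $m$. Randomization asymptotically halves the excess distortion. For large $k$, many alternatives are twice as hard as two. This differs from deterministic voting without deliberation, where two alternatives are already the worst case. A sample of voters suffices for the upper bounds (Theorem 3.7).
- **Triples.** For any $m$, groups of at most three achieve deterministic distortion $9/4$, compared with $2.78$ in [GGM25]. They also achieve randomized distortion below $2$, which no rule can achieve without deliberation.
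- **Random choice.** A "winner stays on" protocol achieves distortion $1+\varepsilon$ with pairs, using an optimal number of conversations.
- **General two-person models.** We give a necessary and sufficient condition for pairs to approach distortion $1$ (Theorem 4.4). It holds in the square-root and opinion-change variants of [GGM25], for which their bounds stay away from $1$ even as $k\to\infty$.

Our upper bounds use the organizer's control over groups, so they do not apply to anonymous random groups. We also do not determine the optimum for pairs in the averaging model with many alternatives.

### 1.4 Technical Highlight: Farey Fractions and a Drift Identity

The averaging bounds begin with a question in the plane. Suppose two electorates produce the same outcome in every group of size at most $k$. How strongly can they favor opposite alternatives? By convexity it suffices to consider two types of voters. Their relative strength must then lie between consecutive Farey fractions of order $k$, and this gives a sharp inequality (Lemma 3.2).

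The inequality says that a certain directed distance between alternatives has short round trips. A cycle argument and a minimax argument then give the factors $2\sigma$ and $\sigma$. The lower bound constructs $m$ indistinguishable metrics whose social costs rotate around a cycle.

For random choice, we keep a champion and replace her whenever a random challenger wins. This Markov chain can mix arbitrarily slowly. However, the expected change in the champion's bias depends only on which side she is on (Lemma 4.2). A martingale bound therefore replaces any analysis of mixing.

### 1.5 Related Work

**Metric Distortion of Deliberation.** The closest work is [GGM25], which defines both models, and that of Munagala, Ye and Zhang [MYZ25]. The latter matches disagreeing voters in the averaging model and obtains distortion $3$ with pairs. It also proves lower bounds of $2$ for deterministic rules and $3/2$ for randomized rules, and shows that $2$ is optimal for two alternatives. Theorem 3.6 extends that optimality result to every $k$ and gives the exact randomized value, about $1.522$ for pairs. Sequential deliberation with pairs is studied under other models of interaction in [FGMS17, TG26].

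**Voting with Cardinal Information.** In [AAZ19, AALS26], voters themselves report how strong their preferences are. Here strength is visible only through the outcomes of groups.

**Sampling and Noisy Comparisons.** Caragiannis, Micha and Peters [CMP24] obtain distortion $1+\varepsilon$ from one panel whose size grows with $\log m$. Our champion process is a version of Barker's chain [Bar65]. Its connection with "winner stays on" play is known [HTF23], and Markov chains driven by pairwise comparisons are used for sampling in [FKT22]. The knockout tournament in Section 4.2 follows [FOPS17], and the accompanying lower bound is a reduction from [MT04].

## 2 Model and Preliminaries

There is a set $C$ of $m\ge2$ alternatives. As in [GGM25], the voters form a continuum of mass $1$ and occupy finitely many locations of a metric space with distance $d$. The social cost of $c$ is $SC(c)=\mathbb E_v[d(v,c)]$. The *distortion* of a rule is the supremum over instances of $\mathbb E[SC(W)]/\min_X SC(X)$, where $W$ is its output.

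The *normalized bias* of voter $v$ on the pair $(a,b)$ is
$$B_v(a,b)=\frac{d(v,a)-d(v,b)}{d(a,b)}\in[-1,1],$$
taken to be $0$ if $d(a,b)=0$. A positive bias favors $b$.

### 2.1 Deliberation Models

A group is a nonempty set $S$ of at most $k$ voters. In particular, a group of size one reports an individual vote. When $S$ deliberates on $(a,b)$, the outcome follows one of two models.

**Averaging Model.** The outcome is $a$ if $\sum_{v\in S}B_v<0$ and $b$ if the sum is positive. Ties are broken arbitrarily.

**Random Choice Model.** The outcome is $b$ with probability $\sum_{v\in S}\max(B_v,0)\big/\sum_{v\in S}|B_v|$, and $a$ otherwise. If all biases in $S$ are zero, a fair coin decides.

Deliberation does not move the voters. Outcomes of different deliberations are independent given the participants.

A protocol may draw new voters uniformly at random, and may reuse voters it has already drawn. In defining $\mathrm{Det}(k,m)$ and $\mathrm{Rand}(k,m)$ we go further and let the rule see the outcome of *every* group on every pair. Lower bounds on these quantities therefore apply to all protocols. Section 3.4 shows that the upper bounds in Theorem 3.1 survive sampling.

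### 2.2 Normalized Bias and Distortion

Let $\rho(\theta)=\frac{1+\theta}{1-\theta}$, with $\rho(1)=\infty$. The following lemma is from [GGM25].

**Lemma 2.1.** *If $\mathbb E_v[B_v(a,b)]\le\theta$ with $0\le\theta<1$, then $SC(a)\le\rho(\theta)\,SC(b)$.*

*Proof.* By the triangle inequality, $SC(a)-SC(b)\le\theta\, d(a,b)\le\theta\,(SC(a)+SC(b))$. ∎

The function $\ln\rho$ is increasing and convex on $[0,1)$, and it vanishes at $0$. Hence
$$\ln\rho(\theta)+\ln\rho(\theta')\le\ln\rho(\theta+\theta')\qquad\text{whenever }\theta,\theta'\ge0,\ \theta+\theta'<1.\tag{1}$$

Our many-alternative lower bounds use a standard construction. Any voter-to-alternative distances in $[1,3]$ extend to a metric, by setting the distance between distinct alternatives, and between distinct voter locations, to $2$.

## 3 Distortion in the Averaging Model

**Theorem 3.1.** *For all $k\ge3$ and $m\ge2$,*
$$1+\frac{2\sigma}{k+2}\le \mathrm{Det}(k,m)\le 1+\frac{2\sigma}{k-2},\qquad 1+\frac{\sigma}{k+1}\le \mathrm{Rand}(k,m)\le 1+\frac{\sigma}{k-2}.$$
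*Moreover, $\mathrm{Det}(k,m)\le\left(\frac{k}{k-1}\right)^2$.*

We prove the upper bounds in Section 3.1 and the lower bounds in Section 3.2.

### 3.1 Upper Bounds

Fix a pair $(a,b)$. Call a measurable function $z$ from voters to $[-1,1]$, with finitely many values, *consistent* if

- $\sum_{v\in S}z(v)\le0$ for every group $S$ that chose $a$, and
- $\sum_{v\in S}z(v)\ge0$ for every group $S$ that chose $b$.

Define
$$\Theta(a,b)=\sup_z\mathbb E[z],\qquad \Theta(b,a)=\sup_z\mathbb E[-z],$$
where $z$ ranges over consistent functions. These quantities depend only on the observed outcomes. Both are nonnegative, because $z=0$ is consistent. The true bias is also consistent, so $\mathbb E[B_v(a,b)]\le\Theta(a,b)$.

**A Planar Inequality.** We show that $\Theta(a,b)$ and $\Theta(b,a)$ cannot both be large. Let $Q=\{(s,t):s>0>t\}$.

**Lemma 3.2.** *Let $k\ge2$ and let $Z\subset[-1,1]^2$ be finite. Suppose no sum of at most $k$ points of $Z$, with repetitions allowed, lies in $Q$. If $(\theta,-\theta')\in Q$ is in the convex hull of $Z$, then*
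$$(k-1)(\theta+\theta')+\min(\theta,\theta')\le1.\tag{2}$$

*Proof.* Moving the point in direction $(1,-1)$ increases the left side of (2). We may therefore assume that it lies on the boundary of the hull, and so is a convex combination of two points of $Z$.

Neither of these two points is in $Q$. One has a positive first coordinate, and hence a nonnegative second coordinate. The other must then have a negative second coordinate, and hence a nonpositive first coordinate. Write the points as $(x,x')$ and $(-y,-y')$, where $x,x',y,y'\in[0,1]$ and $x,y'>0$. Put
$$E(i,j)=ix-jy,\qquad E'(i,j)=jy'-ix'.$$
Then $\theta=E(1-q,q)$ and $\theta'=E'(1-q,q)$ for some $q\in(0,1)$.

By hypothesis, $E(i,j)$ and $E'(i,j)$ are never both positive for nonnegative integers with $i+j\le k$. So $q$ is not a fraction with denominator at most $k$. Let $j_1/n_1<q<j_2/n_2$ be the nearest such fractions on either side, in lowest terms, and let $i_r=n_r-j_r$. Consecutive Farey fractions of order $k$ satisfy [HW, Chapter III]
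$$i_1j_2-i_2j_1=1,\qquad n_1+n_2\ge k+1.$$

Write $E_r=E(i_r,j_r)$ and $E'_r=E'(i_r,j_r)$. Since $E(1-f,f)$ decreases in $f$, we have $E_1>0$, and therefore $E_1'\le0$. Since $E'(1-f,f)$ increases in $f$, we have $E'_2>0$, and therefore $E_2\le0$. The determinant identity gives
$$j_2E_1-j_1E_2=x,\qquad i_2E_1-i_1E_2=y,$$
$$j_1E_2'-j_2E_1'=x',\qquad i_1E_2'-i_2E_1'=y'.$$
With $M_r=\max(i_r,j_r)$, it follows that $E_1\le1/M_2$ and $E_2'\le1/M_1$.

Next write $(1-q,q)=s(i_1,j_1)+t(i_2,j_2)$ with $s,t>0$, so that $sn_1+tn_2=1$. By linearity, $\theta\le sE_1\le s/M_2$ and $\theta'\le tE'_2\le t/M_1$. Therefore
$$n_1M_2\,\theta+n_2M_1\,\theta'\le1.$$

To obtain (2), it remains to show that one of these coefficients is at least $k$ and the other is at least $k-1$. This claim is symmetric in the two indices, so assume $n_1\le n_2$.

- If $n_1=1$, then $n_2=k$, and the determinant identity forces $i_2$ or $j_2$ to equal $1$. Hence $n_1M_2\ge k-1$ and $n_2M_1=k$.
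- If $n_1=2$, then $i_1=j_1=1$ and $|i_2-j_2|=1$. Hence $n_1M_2=n_2+1\ge k$ and $n_2M_1=n_2\ge k-1$.
- If $n_1\ge3$, coprimality gives $i_r\ne j_r$, so $M_r\ge(n_r+1)/2$. Since $uv/2\ge u+v-2$ for $u,v\ge2$, both coefficients are at least $n_1+n_2-1\ge k$. ∎

**Corollary 3.3.** *If $\theta=\Theta(a,b)$ and $\theta'=\Theta(b,a)$ are both positive, then they satisfy (2).*

*Proof.* Take consistent $z,z'$ with $\mathbb E[z]>0>\mathbb E[z']$. Let $Z$ be the set of values that $(z(v),z'(v))$ takes with positive probability. Each such value is shared by infinitely many voters, so every sum of at most $k$ points of $Z$ comes from a group. If the sum were in $Q$, that group would have chosen both $b$ and $a$. Apply Lemma 3.2 to $(\mathbb E[z],\mathbb E[z'])$ and take suprema. ∎

**From Pairs of Alternatives to a Winner.** The next lemma allows an error $\eta$, which is needed only for sampling.

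**Lemma 3.4.** *Let $0\le\eta\le w<\infty$. Let $\ell:C\times C\to[0,\infty]$ satisfy $\ell(a,a)=0$ and $\ell(a,c)\le\ell(a,b)+\ell(b,c)$. Suppose that for all $a,b$,*
$$\min\{\ell(a,b),\ell(b,a)\}\le\eta\qquad\text{or}\qquad\ell(a,b)+\ell(b,a)\le w.\tag{3}$$
*Then:*

1. *Some alternative $W$ has $\ell(W,X)\le\sigma w+2\eta$ for all $X$.*
2. *Some lottery $\pi$ has $\mathbb E_{W\sim\pi}[e^{\ell(W,X)}]\le e^{\eta}\left(1+\frac\sigma2(e^{w+2\eta}-1)\right)$ for all $X$.*

*Proof.* Let $K=\{a:\ell(a,b)\le w+\eta\text{ for all }b\}$. We first show that every $X$ has some $X'\in K$ with $\ell(X',X)\le\eta$.

Put $X_0=X$. While $X_t\notin K$, choose $X_{t+1}$ with $\ell(X_t,X_{t+1})>w+\eta$. We claim that $\ell(X_s,X_t)>w$ and $\ell(X_t,X_s)\le\eta$ whenever $s<t$. By induction on $t-s$ we have $\ell(X_t,X_{s+1})\le\eta$, so
$$w+\eta<\ell(X_s,X_{s+1})\le\ell(X_s,X_t)+\eta.$$
This proves the first inequality of the claim, and (3) gives the second. In particular the $X_t$ are distinct, so the sequence ends at the required $X'\in K$.

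*Part 1.* If $\eta\ge w/m$, then $w+\eta\le\sigma w+2\eta$, and any $W\in K$ works.

Now let $\eta<w/m$, and suppose that every $W$ has some $X$ with $\ell(W,X)>\sigma w$. Then there is a cycle $a_1,\dots,a_L$ with $2\le L\le m$ and $\ell(a_i,a_{i+1})>\sigma w>\eta$ for every $i$. By (3), every reversed edge has
$$\ell(a_{i+1},a_i)\le\max(\eta,\,w-\sigma w)=w/m.$$
Walking backward around the cycle from $a_1$ to $a_2$ gives $\ell(a_1,a_2)\le(L-1)w/m\le\sigma w$. This is a contradiction.

*Part 2.* For $a,b\in K$, condition (3) gives $\ell(a,b)+\ell(b,a)\le w+2\eta$. Let $A(a,b)=e^{\ell(a,b)}-1$ and $\Lambda=e^{w+2\eta}-1$. Then $A(a,a)=0$ and $A(a,b)+A(b,a)\le\Lambda$. So every distribution $q$ on $K$ satisfies
$$\sum_{a,b\in K}q_aq_bA(a,b)\le\frac\Lambda2\Big(1-\sum_aq_a^2\Big)\le\frac{\sigma\Lambda}{2}.$$
In the zero-sum game with costs $A$, the minimizing player can thus hold any mixed strategy to $\sigma\Lambda/2$ by copying it. By the minimax theorem, some $\pi$ on $K$ has $\mathbb E_{W\sim\pi}[A(W,X')]\le\sigma\Lambda/2$ for all $X'\in K$. For a general $X$, use $\ell(W,X)\le\ell(W,X')+\eta$. ∎

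**The Rules.** Give each edge $(a,b)$ with $a\neq b$ the length $\ln\rho(\Theta(a,b))$, and let $\ell$ be the shortest-path distance. The deterministic rule outputs an alternative $W$ minimizing $\max_X\ell(W,X)$. The randomized rule uses a lottery minimizing $\max_X\mathbb E[e^{\ell(W,X)}]$.

*Proof of the upper bounds in Theorem 3.1.* Applying Lemma 2.1 along a shortest path gives $SC(a)\le e^{\ell(a,b)}SC(b)$ whenever $\ell(a,b)$ is finite.

By Corollary 3.3 and (1), the edge lengths satisfy (3) with $\eta=0$ and
$$w=\ln\rho\Big(\frac1{k-1}\Big)=\ln\frac{k}{k-2}.$$
Shortest-path distances are no larger than edge lengths, so they satisfy (3) too. Lemma 3.4 now gives
$$\mathrm{Det}(k,m)\le\Big(1+\frac2{k-2}\Big)^{\sigma}\le1+\frac{2\sigma}{k-2},\qquad \mathrm{Rand}(k,m)\le1+\frac{\sigma}{k-2}.$$

For the last bound, (2) shows that $\min\{\Theta(a,b),\Theta(b,a)\}\le\frac1{2k-1}$ for every pair. Orient each pair in a direction that attains this minimum. In any tournament, a vertex of maximum out-degree reaches every other vertex in at most two steps. Hence $\mathrm{Det}(k,m)\le\rho(\frac1{2k-1})^2=(\frac k{k-1})^2$. ∎

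### 3.2 Matching Lower Bounds

We construct $m$ metrics that no group can tell apart, each with a different optimal alternative.

The alternatives are $c_0,\dots,c_{m-1}$. Let $\gamma=\frac{2}{mk-1}$. There are $m-1$ blocs of *objectors* $O_1,\dots,O_{m-1}$, each of mass $\gamma/2$. The remaining voters are *moderates*, and their mass is $m(k-1)\gamma/2$. For $j=0,\dots,m-1$, define
$$d_j(v,c_i)=\begin{cases}1+\frac{2}{k-1}\,\mathbf 1[i<j]&\text{if $v$ is a moderate},\\[2pt] 1+2\cdot\mathbf 1[i\ge l]&\text{if } v\in O_l.\end{cases}$$
All these distances lie in $[1,3]$, so each $d_j$ extends to a metric.

**Lemma 3.5.** *Every group has a ranking of the alternatives that is consistent with its total distances under all of $d_0,\dots,d_{m-1}$.*

*Proof.* Let $n_S(i)$ count the members of $S$ in $O_1\cup\dots\cup O_i$. Rank the alternatives by increasing $n_S(i)$, breaking ties in favor of the larger index.

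Take $i<i'$. If $n_S(i)=n_S(i')$, the objectors in $S$ are indifferent and the moderates weakly prefer $c_{i'}$.

If $n_S(i)<n_S(i')$, moving from $c_i$ to $c_{i'}$ costs the objectors at least $2$ in total. The group has at most $k-1$ moderates, and together they gain at most $2$. So the group weakly prefers $c_i$. ∎

The argument does not depend on favorable tie-breaking. The distances
$$d_*(v,c_i)=2+\mathbf 1[v\in O_1\cup\dots\cup O_i]-\frac{i}{km}$$
lie in $[1,3]$ and induce the same group rankings strictly. Mixing an arbitrarily small amount of $d_*$ into each $d_j$ removes all ties.

*Proof of the lower bounds in Theorem 3.1.* By Lemma 3.5, a rule behaves identically on all $m$ instances. The social costs under $d_j$ are
$$SC_j(c_i)=1+\gamma\,\big(i+m\,\mathbf 1[i<j]\big).$$
Reading cyclically from $c_j$, the cost starts at $1+\gamma j$ and rises by $\gamma$ at each step.

Suppose a deterministic rule outputs $c_i$. Take $j=i+1 \bmod m$. The output costs $\gamma(m-1)$ more than the optimum, and the optimum costs at most $1+\gamma(m-1)$. The distortion is therefore at least
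$$1+\frac{\gamma(m-1)}{1+\gamma(m-1)}=1+\frac{2(m-1)}{m(k+2)-3}\ge1+\frac{2\sigma}{k+2}.$$

For a randomized rule, average over a uniformly random $j$. Every fixed alternative has average cost $1+\gamma(m-1)$, while the optimum has average cost $1+\gamma(m-1)/2$. On some instance the distortion is therefore at least
$$\frac{1+\gamma(m-1)}{1+\gamma(m-1)/2}=1+\frac{m-1}{m(k+1)-2}\ge1+\frac{\sigma}{k+1}.\qquad∎$$

### 3.3 Exact Distortion for Two Alternatives

**Theorem 3.6.** *For every $k\ge2$,*
$$\mathrm{Det}(k,2)=\frac{k}{k-1},\qquad \mathrm{Rand}(k,2)=1+\frac{2}{(\sqrt k+\sqrt{k-1})^2-2}.$$

*Proof.* Let $\theta=\Theta(a,b)$ and $\theta'=\Theta(b,a)$. If one of them is zero, the corresponding alternative is optimal. Otherwise (2) holds.

A deterministic rule outputs $a$ if $\theta\le\theta'$ and $b$ otherwise. Its distortion is at most $\rho(\frac1{2k-1})=\frac k{k-1}$.

For a randomized rule, let $e=\rho(\theta)-1$ and $e'=\rho(\theta')-1$. Output $a$ with probability $e'/(e+e')$. The distortion is at most
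$$1+\frac{ee'}{e+e'}=1+\frac{2}{1/\theta+1/\theta'-2}.\tag{4}$$
By (2) and the Cauchy–Schwarz inequality, $1/\theta+1/\theta'\ge(\sqrt k+\sqrt{k-1})^2$.

For the lower bounds, we use Example 1. Put $a$ at $0$ and $b$ at $1$ on a line. Place mass $p<1/k$ at $b$ and the rest at $(1-y)/2$, where $0<y<\frac1{k-1}$. The outcomes of all groups are independent of $y$.

As $y\to0$, the ratio $SC(a)/SC(b)$ tends to $\rho(\theta)$ with $\theta=p$. As $y\to\frac1{k-1}$, the ratio $SC(b)/SC(a)$ tends to $\rho(\theta')$ with $\theta'=\frac{1-kp}{k-1}$.

Taking $p=\frac1{2k-1}$ makes both ratios equal to $\frac k{k-1}$. For randomized rules, no lottery does better than (4) in both limits. Taking $p=1/(k+\sqrt{k(k-1)})$ gives equality in Cauchy–Schwarz. ∎

For every $k\ge5$ and all sufficiently large $m$, the lower bound in Theorem 3.1 exceeds $\mathrm{Det}(k,2)$. So two alternatives are not the worst case.

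### 3.4 Sample Complexity

The rules above consult all groups. We now show that the groups within a sample suffice.

**Theorem 3.7.** *Let $k\ge3$, let $1/\varepsilon\ge32$ be an integer, and sample*
$$N\ge\max\{9k\varepsilon^{-3},\ 2\varepsilon^{-2}\ln(m^2/\delta)\}$$
*voters. Using only groups of distinct sampled voters, one can compute an alternative and a lottery such that, with probability at least $1-\delta$, their distortions are at most $1+\frac{2\sigma}{k-2}+O(\varepsilon)$ and $1+\frac{\sigma}{k-2}+O(\varepsilon)$ respectively. The hidden constants are absolute.*

*Proof.* Define $\Theta_N$ in the same way as $\Theta$, but on the sample. It is the value of a linear program in $N$ variables. Let $\widehat\Theta=\min(1,\Theta_N+\varepsilon)$. By Hoeffding's inequality, with probability at least $1-\delta$ we have $\mathbb E[B_v(a,b)]\le\widehat\Theta(a,b)$ for all ordered pairs.

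Suppose $\theta=\Theta_N(a,b)$ and $\theta'=\Theta_N(b,a)$ both exceed $3\varepsilon$, and let $z,z'$ attain them. Round $z$ down and $z'$ up to multiples of $\varepsilon$. There are at most $9/\varepsilon^2$ possible rounded pairs of values. Discard every voter whose rounded pair is shared by fewer than $k$ sampled voters. This removes at most an $\varepsilon$ fraction of the sample, so rounding and discarding together change each average by at most $3\varepsilon$.

Any sum of at most $k$ remaining rounded pairs is realized by distinct voters. If that sum were in $Q$, the unrounded sum would also be in $Q$, which is impossible. Lemma 3.2 therefore gives $\theta+\theta'\le\frac1{k-1}+6\varepsilon$.

Hence the edge lengths $\ln\rho(\widehat\Theta)$ satisfy (3) with
$$\eta=\ln\rho(4\varepsilon),\qquad w=\ln\rho\Big(\frac1{k-1}+8\varepsilon\Big).$$
Both arguments of $\rho$ are at most $3/4$, so $\eta=O(\varepsilon)$ and $w=\ln\frac k{k-2}+O(\varepsilon)$. Apply Lemma 3.4 to the shortest-path distances as before. ∎

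The same proof applies to a finite electorate of at least $9k\varepsilon^{-3}$ voters, with the whole electorate in place of the sample.

## 4 Distortion in the Random Choice Model

**Theorem 4.1.** *Let $\varepsilon\in(0,1]$ and $\delta\in(0,\frac12]$. In the random choice model, there is a protocol with groups of size at most two that makes $O(m\varepsilon^{-2}\log(1/\delta))$ deliberations and, with probability at least $1-\delta$, outputs $W$ with*
$$SC(W)\le(1+\varepsilon)\min_XSC(X).$$
*For all sufficiently small $\varepsilon$ and $\delta$, every protocol with this guarantee and groups of size at most $k$ makes $\Omega(m\varepsilon^{-2}\log(1/\delta)/k)$ deliberations in expectation on some instance.*

### 4.1 Comparing Two Alternatives

Fix $(a,b)$ and write $B_v=B_v(a,b)$. Let $\mu=\mathbb E[B_v]$ and $\beta=\mathbb E|B_v|$. Encode the outcome $b$ as $+1$ and the outcome $a$ as $-1$.

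**Winner Stays On.** A *run* of length $r$ proceeds as follows.

1. Draw a voter $u_0$, the first champion. Let $s_0$ be her individual vote.
2. For $t=1,\dots,r$, draw a new challenger $v_t$. Let $s_t$ be the outcome when $u_{t-1}$ and $v_t$ deliberate. Set $u_t=v_t$ if $s_t\ne s_{t-1}$, and $u_t=u_{t-1}$ otherwise.

The *score* of the run is $s_0+\dots+s_{r-1}$. By induction, $s_tB_{u_t}\ge0$ at all times. Let $\Delta_t=B_{u_t}-B_{u_{t-1}}$.

**Lemma 4.2.** *Conditioned on the history before step $t$, the change $\Delta_t$ lies in an interval of length $2$ and has expectation $\frac12(\mu-s_{t-1}\beta)$.*

*Proof.* Suppose $s_{t-1}=+1$, and let $x\ge0$ be the champion's bias. A challenger with bias $-y<0$ wins with probability $\frac y{x+y}$. If she wins, the champion's bias drops by $x+y$. The expected change is therefore exactly $-y$, whatever the value of $x$.

A challenger with nonnegative bias replaces the champion only if both biases are zero, and then $\Delta_t=0$. So $\Delta_t\in[-2,0]$, and its expectation is $-\mathbb E[\max(-B_v,0)]=(\mu-\beta)/2$. The case $s_{t-1}=-1$ is symmetric. ∎

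The procedure $\mathrm{Compare}(a,b,\varepsilon,\delta)$ performs independent runs of length $r=\lceil8/\varepsilon\rceil$ until the total number $T$ of steps is at least $128\varepsilon^{-2}\ln(1/\delta)$. It returns $b$ if the total score $Y$ is positive, and $a$ otherwise.

**Lemma 4.3.** *Let $\varepsilon,\delta\in(0,\frac12]$. With probability at least $1-\delta$, the alternative returned by $\mathrm{Compare}$ costs at most $\rho(\varepsilon)$ times the other. This remains true if each conditional expectation in Lemma 4.2 is perturbed by at most $\varepsilon/8$.*

*Proof.* If $|\mu|\le\varepsilon$, either answer is acceptable by Lemma 2.1. We treat $\mu>\varepsilon$; the case $\mu<-\varepsilon$ is symmetric.

Let $M$ be the sum, over all $T$ steps, of $\Delta_t$ minus its conditional expectation. Summing Lemma 4.2 over these steps gives
$$\beta Y\ \ge\ \mu T-2\sum_t\Delta_t+2M-\frac{\varepsilon T}{4},$$
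where the last term covers the perturbation.

Within each run, the changes $\Delta_t$ telescope to at most $2$. So $2\sum_t\Delta_t\le4T/r\le\varepsilon T/2$, and
$$\beta Y\ge\frac{\varepsilon T}{4}+2M.$$
By the Azuma–Hoeffding inequality, $\Pr[M\le-\varepsilon T/8]\le\exp(-\varepsilon^2T/128)\le\delta$. Outside this event $Y>0$, so the better alternative $b$ is returned. ∎

### 4.2 Sample Complexity

*Proof of the upper bound in Theorem 4.1.* Run a knockout tournament. In round $i$, pair up the surviving alternatives, with at most one bye. Decide each match by $\mathrm{Compare}$ with parameters
$$\varepsilon_i=\frac{\varepsilon}{12i^2},\qquad\delta_i=\frac{\delta}{2^i}.$$

Consider the match played by the best surviving alternative. With probability at least $1-\delta_i$, its winner costs at most $\rho(\varepsilon_i)\le e^{3\varepsilon_i}$ times as much as that alternative. By a union bound over rounds, with probability at least $1-\delta$ the final winner is within a factor
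$$\exp\Big(3\sum_i\varepsilon_i\Big)\le e^{\varepsilon/2}\le1+\varepsilon$$
of the optimum.

Round $i$ has at most $m2^{1-i}$ matches. The total number of deliberations is therefore
$$O\Big(\sum_{i\ge1}m2^{-i}\,i^4\varepsilon^{-2}\big(i+\log(1/\delta)\big)\Big)=O\big(m\varepsilon^{-2}\log(1/\delta)\big).\qquad∎$$

Each voter takes part in only one run, and hence in $O(\varepsilon^{-1}\log^2m)$ conversations.

*Proof of the lower bound in Theorem 4.1.* We use a theorem of Mannor and Tsitsiklis [MT04]. Suppose an algorithm, given any $m\ge2$ Bernoulli arms, finds with probability at least $1-\delta$ an arm whose mean is within $\varepsilon$ of the largest. For all sufficiently small $\varepsilon$ and $\delta$, there is an instance on which it makes $\Omega(m\varepsilon^{-2}\log(1/\delta))$ pulls in expectation.

Given arms with means $q_c$, let a random voter have distances $d(v,c)=3-2\xi_{v,c}$, where the $\xi_{v,c}$ are independent Bernoulli$(q_c)$ variables. These distances lie in $[1,3]$, and $SC(c)=3-2q_c$.

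We simulate the protocol by pulling arm $c$ the first time $\xi_{v,c}$ is needed. One deliberation uses at most $2k$ pulls. An output within a factor $1+\varepsilon$ of optimal has mean within $3\varepsilon/2$ of the largest. The bound follows. ∎

### 4.3 Generalized Random Choice

We now identify the property that makes pairs sufficient. A *scale-free pair model* is given by a nondecreasing function $F:[0,1]\to[0,1]$ with $F(1-t)=1-F(t)$.

Each voter has a side, which agrees with the sign of her bias when the bias is nonzero. A single voter reports her side, and two voters on the same side choose that side. If two voters disagree and their biases have magnitudes $x$ and $y$, the second prevails with probability $F(\frac y{x+y})$. We read $0/0$ as $1/2$. The organizer knows $F$.

**Theorem 4.4.** *In a scale-free pair model, the following are equivalent.*

1. *$F$ is strictly increasing.*
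2. *For all $m\ge2$ and $\varepsilon,\delta>0$, some protocol with groups of size at most two finds, with probability at least $1-\delta$, an alternative whose cost is within a factor $1+\varepsilon$ of optimal.*

*When these hold, $O_{F,\varepsilon}(m^2\log(m/\delta))$ deliberations suffice.*

*Proof.* Suppose $F$ is strictly increasing. We may assume $\varepsilon\le1$ and $\delta\le\frac12$. Let $\varepsilon'=\varepsilon/12$, and define $G(q)=\sup\{t:F(t)\le q\}$, with $\sup\emptyset=0$. Then $G(F(t))=t$. The function $G$ is nondecreasing and maps $[0,1]$ onto $[0,1]$, so it is uniformly continuous.

Let $\hat q$ be the frequency of successes in $n$ independent trials with success probability $F(t)$. By uniform continuity and Hoeffding's inequality, some $n=n(F,\varepsilon)$ ensures
$$|\mathbb E[G(\hat q)]-t|\le\varepsilon'/16\qquad\text{for every }t\in[0,1].$$

Modify a run as follows. Ask each challenger for her side. If it differs from the champion's, let the two deliberate $n$ times. Replace the champion with probability $G(\hat q)$, where $\hat q$ is the fraction of deliberations the challenger won. Let $s_t$ be the side of the current champion.

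The replacement probability is within $\varepsilon'/16$ of $\frac y{x+y}$, and a replacement changes the bias by at most $2$. So the expectation in Lemma 4.2 is perturbed by at most $\varepsilon'/8$, and Lemma 4.3 applies with accuracy $\varepsilon'$.

Compare every pair of alternatives with failure probability $\delta/m^2$, and output an alternative with the most wins. It reaches the optimum in at most two steps of the resulting tournament. With probability at least $1-\delta$, its cost is therefore within a factor $\rho(\varepsilon')^2\le e^{\varepsilon/2}\le1+\varepsilon$ of optimal.

Conversely, suppose $F$ is constant on an interval $[t_1,t_2]\subset(0,1)$. Let $p=(t_1+t_2)/2$ and $\theta=(t_2-t_1)/2>0$. On the segment between two alternatives, place mass $p$ with bias $1-t$ and mass $1-p$ with bias $-t$. The mean bias is $p-t$.

The choices $t=t_1$ and $t=t_2$ give the same distribution of outcomes for every group, but their mean biases are $\theta$ and $-\theta$. On one of these two instances, any protocol incurs the ratio $\rho(\theta)>1$ with probability at least $1/2$. ∎

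The averaging model corresponds to a step function $F$, and the random choice model to $F(t)=t$. The generalizations in [GGM25] include
$$F(t)=\frac{\sqrt t}{\sqrt t+\sqrt{1-t}}\qquad\text{and}\qquad F(t)=\kappa t+\frac{1-\kappa}{2}\quad(0<\kappa\le1),$$
which are square-root bias and partial opinion change. Both are strictly increasing, so pairs suffice in both.

The two basic models are closer than their distortions suggest. Suppose a pair minimizes the weighted distance $U\,d(u,c)+(1-U)\,d(v,c)$. With $U=1/2$, this is averaging, and no protocol has distortion below $1.52$. With $U$ drawn uniformly from $[0,1]$ for each conversation, it is exactly random choice, and Theorem 4.1 applies.

## 5 Open Questions

The main remaining problem is the averaging model with pairs and many alternatives. The deterministic optimum lies between $2$ and $3$ [MYZ25], and our method does not narrow this range. More generally, is $\mathrm{Det}(k,m)\le1+2/k$ for all $k$ and $m$? For $k=1$ this is the theorem of [GHS20]. Theorem 3.1 proves it up to $O(k^{-2})$, and shows that the constant $2$ could not be lowered.

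Theorem 3.7 samples few voters, but it convenes all small groups among them. It would be useful to attain the optimal leading term with a procedure as simple as winner stays on. We also do not know the optimal leading constant for anonymous random groups.

Finally, our protocols assume that a voter's preferences stay fixed across conversations, and Theorem 4.4 assumes that $F$ is known. It is open what can be achieved when participants change their views, or when they differ in persuasive ability in ways the organizer cannot observe.
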